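\documentclass[1p]{elsarticle}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newproof{pf}{Proof}
\newcommand{\pr}{{\mathbf{Pr}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal bound on the inclusion chromatic index of graphs with large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper edge colouring is inclusion-free if the set of colours met by a vertex is never contained in the set met by its neighbour. We prove that every connected graph with minimum degree at least $2$ and sufficiently large maximum degree $\Delta$ has such a colouring with $2\Delta$ colours, unless it is $K_{2,\Delta}$ with one edge subdivided. The bound is sharp, and it confirms a conjecture of Gu, Wang, Wang and Wang for large $\Delta$. The proof is probabilistic. We also show that $(1+\frac{1}{\delta-2}+o(1))\Delta$ colours suffice for every fixed minimum degree $\delta\geq3$.
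\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with maximum degree $\Delta$ and minimum degree $\delta\geq2$. Given a proper edge colouring of $G$, the \emph{palette} $S(v)$ of a vertex $v$ is the set of colours on the edges at $v$. The colouring is \emph{inclusion-free} if $S(u)\not\subseteq S(v)$ and $S(v)\not\subseteq S(u)$ for every $uv\in E$. The least number of colours in such a colouring is the \emph{inclusion chromatic index} $\chi'_\subset(G)$, also known as the \emph{strict neighbour-distinguishing index}, see~\cite{Gu,PK}.

For regular graphs the condition says only that adjacent palettes differ. This is the adjacent vertex distinguishing problem of Zhang, Liu and Wang~\cite{Zhang}, in which $\Delta+O(1)$ colours suffice~\cite{Hatami,JL}. Irregular graphs may need many more. In $K_{\delta,\Delta}$, each neighbour of a vertex $y$ of degree $\Delta$ must meet a colour outside $S(y)$, and such a colour occurs at most $\delta-1$ times. Hence $\chi'_\subset(K_{\delta,\Delta})\geq(1+\frac1{\delta-1})\Delta$. Przyby{\l}o and Kwa\'sny~\cite{PK} conjectured that $\lceil(1+\frac1{\delta-1})\Delta\rceil$ colours suffice for every connected graph other than $C_5$, and they proved the bound $(1+\frac4\delta+o(1))\Delta$ for fixed $\delta$.

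In the basic case $\delta=2$ one further family has to be excluded. The graph $H_\Delta$, obtained from $K_{2,\Delta}$ by subdividing one edge, requires $2\Delta+1$ colours. This led Gu, Wang, Wang and Wang to the following statement, which they verified for subcubic graphs.

\begin{conjecture}[\cite{Gu}]\label{conj}
Every connected graph $G\neq H_\Delta$ with $\delta\geq2$ satisfies $\chi'_\subset(G)\leq2\Delta$.
\end{conjecture}

The best general bound known to us is $3\Delta-1$, and $\lceil2.8\Delta\rceil+4$ is known for planar graphs, see~\cite{WJGW}. We shall prove Conjecture~\ref{conj} for all sufficiently large $\Delta$. For $\delta\geq3$ we do not obtain the exact bound proposed in~\cite{PK}, but we reduce the term $\frac4\delta$ to $\frac1{\delta-2}$.

Our starting point is the strategy used by Kwa\'sny and Przyby{\l}o~\cite{KP} for adjacent vertex distinguishing colourings from lists. They reserve colours at random at every vertex, colour almost all edges by a known theorem, and spend the reserves on what is left. Here the colours reserved at a vertex are kept out of its palette and offered to its neighbours. Random sets of forbidden colours were used in a similar way for star arboricity and incidence colourings~\cite{AMR,Guiduli}. Independent reservations turn out to be too wasteful for the bound $2\Delta$. We therefore correlate them, and show that colours can then be saved everywhere except in two rigid configurations, which we colour exactly.

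\section{Preliminaries}

We shall prove two theorems.

\begin{theorem}\label{main}
There is a constant $\Delta_0$ such that $\chi'_\subset(G)\leq2\Delta$ for every connected graph $G\neq H_\Delta$ with minimum degree at least $2$ and maximum degree $\Delta\geq\Delta_0$.
\end{theorem}

\begin{theorem}\label{second}
For every fixed $\delta\geq3$, graphs with minimum degree at least $\delta$ satisfy $\chi'_\subset(G)\leq(1+\frac1{\delta-2}+o(1))\Delta$ as $\Delta\to\infty$.
\end{theorem}

A colour in $S(u)\smallsetminus S(v)$ will be called a \emph{witness of $u$ against $v$}. We need one for each ordered pair of adjacent vertices. If $d(u)>d(v)$, it exists automatically.

Section~\ref{sec:clusters} isolates the rigid configurations, called clusters, and decides which edges are to carry witnesses. Section~\ref{sec:random} constructs the distribution of the reservations. The colouring is then built in Section~\ref{sec:proof} in four stages.
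\begin{enumerate}
\item[(I)] We group most of the colours into blocks and reserve a random family of blocks at every vertex of high degree.
\item[(II)] Each edge at a high degree vertex outside the clusters chooses a suitable block, and Vizing's Theorem is applied within every block.
\item[(III)] The other edges, except those inside the clusters, are coloured greedily.
\item[(IV)] The colouring is completed in each cluster.
\end{enumerate}

Besides Vizing's Theorem and Hall's Theorem (in its supply--demand form) we use the following two tools, see~\cite{AS} and~\cite[Theorem 2.1]{Janson}.

\begin{theorem}[\textbf{The Local Lemma}]
If each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others, and $ep(D+1)\leq1$, then with positive probability none of them occurs.
\end{theorem}

\begin{theorem}[\textbf{Hoeffding--Janson Inequality}]\label{HJ}
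Let $Y$ be a sum of random variables $Y_i\in[0,b_i]$ having a dependency graph of maximum degree at most $D$. Then for $t>0$,
$$\pr(|Y-{\mathbf E}(Y)|\geq t)\leq2\exp\left(-\frac{2t^2}{(D+1)\sum_ib_i^2}\right).$$
\end{theorem}

All asymptotic notation refers to $\Delta\to\infty$. An event is \emph{negligible} if its probability is $\Delta^{-\omega(1)}$. In each application below, the bad events are negligible and are determined by independent trials, which each event shares with only $\Delta^{O(1)}$ others. The Local Lemma thus allows us to avoid all of them.

\section{Clusters and targets}\label{sec:clusters}

Until the end of Section~\ref{sec:proof}, $G$ is a graph as in Theorem~\ref{main}. Set
$$\eps=10^{-3},\quad\beta=10^{-8},\quad\kappa=10^{-22},\quad\eta=10^{-25},\quad\Lambda=\lceil\Delta^{1/100}\rceil.$$

\subsection{Clusters}

For distinct vertices $u,v$, let $m(u,v)$ be the number of their common neighbours of degree $2$. A cyclically ordered quadruple $v_1,v_2,v_3,v_4$ of distinct vertices is \emph{closed} if
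$$m(v_{i-1},v_i)+m(v_i,v_{i+1})\geq(1-20\beta)\Delta\quad\text{for every }i.$$
It is a \emph{square} if in addition $m(v_i,v_{i+1})\geq\eps\Delta/2$ for every $i$. A \emph{pair} is a set $\{w,w'\}$ with $m(w,w')\geq(1-\eps)\Delta$ that is not contained in a square; $w$ and $w'$ are then \emph{mates}. Pairs and squares are called \emph{clusters}.

As $\sum_vm(u,v)\leq\Delta$ for every $u$, distinct clusters are disjoint. If a closed quadruple has $m(v_1,v_2)<\eps\Delta/2$, then both $m(v_2,v_3)$ and $m(v_4,v_1)$ are at least $(1-\eps)\Delta$. Therefore
\begin{equation}\label{closed}
\text{all vertices of a closed quadruple belong to clusters.}
\end{equation}

A vertex of degree $2$ is \emph{inner} if its neighbours are mates or are consecutive in a square. The edges at a cluster vertex which do not lead to inner vertices are \emph{outer}. A vertex of a pair has at most $\eps\Delta$ outer edges, and a vertex of a square has at most $20\beta\Delta$.

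A vertex $y$ outside the clusters is \emph{large} if $d(y)\geq\Lambda$ and $d(y)-m(y,w)\geq\Lambda$ for every vertex $w$ of a pair. Large vertices and cluster vertices are \emph{big}. Vertices that are neither big nor inner are \emph{small}. A small vertex $x$ has degree at most $2\eps\Delta$, and all but fewer than $\Lambda$ of its neighbours have degree $2$ and are adjacent to a vertex of a pair. In particular, the set $B(x)$ of its big neighbours has fewer than $\Lambda$ elements.

A pair $\{w,w'\}$ is \emph{tight} if $d(w)=d(w')=\Delta$ and $ww'\notin E$. A \emph{link} of a pair is a path $wuvw'$ between its vertices with $u,v$ small and $d(u)=2$. For every tight pair with a link we fix one link $wuvw'$, which also fixes the names $w,w'$, and proceed as follows.
\begin{itemize}
\item If $w'$ has an outer edge $w'x\neq w'v$, we \emph{mark} one such edge and call $wu$ and $w'x$ \emph{twins}.
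\item Otherwise $wu$ and $w'v$ are the only outer edges of the pair. Since $G$ is connected and $G\neq H_\Delta$, we have $d(v)\geq3$. We say that the edge $vu$ is \emph{banned at} $v$.
\end{itemize}

\subsection{Targets}

For every small $x$ and every $h\in B(x)$, some edge at $x$ will receive $h$ as a \emph{target}. Its colour is meant to be the witness of $x$ against $h$.

Split $B(x)$ into \emph{segments}. If $xw'$ is marked for a pair $\{w,w'\}\subseteq B(x)$, then the sequence $(w,w')$ is one segment. Every other element is a segment by itself. If $B(x)\neq\emptyset$, we apply one of two rules, independently for different $x$.
\begin{itemize}
\item[(R1)] This rule applies if $B(x)$ is a single segment. It also applies if $B(x)$ consists of two vertices, at least one of them large, and $x$ is joined to a small vertex by an edge not banned at $x$. Let $t(x)$ be the first element of the single segment in the former case. In the latter case, let $t(x)$ be the cluster vertex in $B(x)$ if there is one, and a uniformly random element of $B(x)$ otherwise.

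Fix an edge from $x$ to a small vertex which is not banned at $x$. (It exists in the former case too, since $x$ is not inner, and has degree at least $3$ if an edge is banned at it.) This is the \emph{main edge} of $x$, and it receives the target $t(x)$. The other element of $B(x)$, if any, is the target of the edge $x\,t(x)$.
\item[(R2)] In all other cases, arrange the segments in a uniformly random cyclic order. This orders $B(x)$ cyclically. For $h\in B(x)$, the target of $xh$ is the successor of $h$.
\end{itemize}

An edge between two small vertices has at most two targets, and any other edge has at most one. A marked edge $w'x$ never has the target $w$.

An edge is \emph{critical} if its two targets are mates. Such an edge is the main edge of both its ends, so the critical edges form a matching. A pair whose link contains a banned edge has no critical edge. Suppose that a tight pair $\{w,w'\}$ has a critical edge but no link. We then fix one such edge $xx'$, with $t(x)=w$ and $t(x')=w'$, and call $xw$ and $x'w'$ \emph{twins} as well. In this case $d(x),d(x')\geq3$, and any targets of the twins are large. Thus
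\begin{equation}\label{twins}
\text{every tight pair with a critical edge has two twin outer edges.}
\end{equation}

For $y$ large and $h$ big, let $a(y,h)\Delta$ be the expected number of edges at $y$ with target $h$. Both rules treat large vertices alike, so $a(y,y')=a(y',y)$ for large $y,y'$. For each vertex $w$ of a cluster $W$, counting outer edges gives
\begin{equation}\label{clusterweight}
\sum_ya(y,w)\leq\eps\qquad\text{and}\qquad\sum_{w'\in W}a(y,w')\leq2\eps\quad\text{for each }y.
\end{equation}
If $y$ is large and $x$ is a small neighbour with $d(x)\geq3$, then $yx$ receives a given target $h$ with probability at most $1/2$. There is at most one \emph{exceptional} $x$ for each $h$, namely an end of the marked or banned edge of the pair containing $h$. As $m(y,h)<(1-\eps)\Delta$, it follows that
\begin{equation}\label{notdominant}
a(y,h)\leq1-\eps/3.
\end{equation}

\begin{claim}\label{cl:convert}
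Let $v_1,\ldots,v_4$ be distinct big vertices such that $a(v_i,v_{i-1})+a(v_i,v_{i+1})\geq1-2\beta$ whenever $v_i$ is large. If $v_i$ and at least one of $v_{i-1},v_{i+1}$ are large, then $m(v_i,v_{i-1})+m(v_i,v_{i+1})\geq(1-13\beta)\Delta$.
\end{claim}
\begin{pf}
Say that an edge at a large $v_j$ \emph{leaks} if it has neither $v_{j-1}$ nor $v_{j+1}$ as its target. At most $2\beta\Delta$ edges at $v_j$ leak in expectation. We may assume that $v_i$ and $v_{i-1}$ are large. At most $6\beta\Delta$ edges at $v_i$ leak with probability at least $1/3$.

For any other edge $v_ix$, the vertex $x$ is small and follows (R2) with two or three segments. If there are three, then $v_{i-1}x$ has the target $v_{i+1}$ with probability $1/2$, and then it leaks at $v_{i-1}$. There are at most $4\beta\Delta$ such $x$. If there are two, then, apart from at most two exceptional vertices, $x$ has degree $2$ and is adjacent to $v_{i-1}$ or $v_{i+1}$. Since $d(v_i)\geq(1-2\beta)\Delta$, the claim follows. $\Box$
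\end{pf}

By Theorem~\ref{HJ} and the Local Lemma, we may fix the targets so that for each large $y$:
\begin{itemize}
\item[(i)] for every big $h$, the number of edges at $y$ with target $h$ differs from $a(y,h)\Delta$ by at most $\Delta^{2/3}$;
\item[(ii)] for every vertex $w$ of a pair, at least $\Lambda/3$ edges at $y$ do not have the target $w$.
\end{itemize}
For (ii), note that $y$ has $\Lambda$ neighbours other than degree $2$ neighbours of $w$. With at most one exception, each of the corresponding edges avoids the target $w$ with probability at least $1/2$, independently of the others.

\section{The distribution of reservations}\label{sec:random}

Let $q=2^k$ be the least power of two with $q\geq\log^2\Delta$. For $y$ large and $h$ big, set
$$b(y,h)=\lfloor q\,a(y,h)\rfloor/q,\qquad b(y,*)=1-\sum_hb(y,h),$$
where $*$ is a new symbol. Then $b(y,\cdot)$ is a probability distribution on the set $T(y)=\{h:b(y,h)>0\}\cup\{*\}$.

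Let $\Gamma$ be the graph on the big vertices in which $y$ is joined to $h$ if $b(y,h)>0$, and in which every cluster is a clique. Its maximum degree is at most $q+3$, by~(\ref{clusterweight}).

The random set in the next lemma will be the set of vertices that reserve a given block of colours. The essential point is the surplus $\kappa$ in (c).

\begin{lemma}\label{key}
There is a random set $X$ of big vertices, together with a random \emph{role} $\rho(y)\in T(y)\cup\{{\rm none}\}$ for each large $y$, such that:
\begin{itemize}
\item[(a)] $X$ meets each cluster $W$ in a uniformly random set of size $|W|/2$;
\item[(b)] if $\rho(y)\in T(y)$ then $y\notin X$, and if $\rho(y)$ is a vertex then it belongs to $X$;
\item[(c)] $\pr(\rho(y)=h)=(\frac12+\kappa)b(y,h)$ for every vertex $h\in T(y)$, and $\pr(\rho(y)=*)=\frac12b(y,*)+\kappa$;
\item[(d)] the membership of a vertex in $X$ and its role are determined by independent trials located within distance $D=O(k^3)$ from it in $\Gamma$.
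\end{itemize}
\end{lemma}

\subsection{Tiling the large vertices}

Let $r(y)=1-\sum_{y'\text{ large}}b(y,y')$. Form a $q$-regular bipartite multigraph with two vertices $y^+,y^-$ for each large $y$. It has $qb(y,y')$ edges $y^+y'^-$ for $y\neq y'$, and $qr(y)$ edges $y^+y^-$. We thin it to a matching by repeated halving along short trails, a device familiar from distributed algorithms~\cite{HKP}.

In one round, couple the edges at each vertex by a fixed rule, leaving at most one edge over. The couples link the edges into trails, and the closed trails have even length. Delete each edge independently with probability $\eta/(4k)$, and then delete all remaining pieces of trails with more than $k^2$ edges. In every surviving piece keep alternate edges, choosing the parity by a fair coin. A given edge is deleted with probability at most $\eta/(2k)$, and otherwise it is kept with probability $1/2$. The bound on the maximum degree halves in each round, so $k$ rounds leave a matching.

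Regard a surviving edge $y^+y'^-$ as an arc from $y$ to $y'$. The arcs form disjoint paths, cycles and loops. Apply the two deletions once more to the paths and cycles, so that each component has at most $k^2$ arcs. Every original edge has now survived with probability between $(1-\eta)/q$ and $1/q$.

We cover the components independently by \emph{tiles}. A tile is a \emph{domino} (two consecutive vertices) or a \emph{cherry} (three consecutive vertices, the middle one being its \emph{centre} and the others its \emph{leaves}).
\begin{itemize}
\item A cycle of length $2$ becomes a domino. In a path or a longer even cycle, one of the two sets of alternate arcs is chosen at random and turned into dominoes.
\item An odd cycle of length at least $3$ is covered by one cherry in a uniformly random position and by dominoes.
\item A vertex $y$ with a loop is \emph{single}. It independently picks an \emph{anchor} $h$, which is $*$ or a cluster vertex, with probability $b(y,h)/r(y)$.
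\end{itemize}

Let $\mu(y,h)$ be the probability that $\{y,h\}$ is a domino, and $\lambda(y,h)$ the probability that $y$ is a leaf with centre $h$. Given the components, each arc between $y$ and $h$ contributes exactly $1/2$ to $\mu(y,h)+\frac32\lambda(y,h)$. Indeed, on an odd cycle of length $n$ the two probabilities are $\frac{n-3}{2n}$ and $\frac1n$, and the other cases are immediate. Hence
\begin{equation}\label{marginals}
(1-\eta)b(y,h)\leq\mu(y,h)+\tfrac32\lambda(y,h)\leq b(y,h)
\end{equation}
for large $h$. For the other $h\in T(y)$, the same two bounds hold for the probability that $y$ is single with anchor $h$.

\subsection{Choosing the set}

We first define a set $X_0$, using independent coins.
\begin{itemize}
\item Each cluster puts a uniformly random half of its vertices in $X_0$. Each domino puts a uniformly random one of its two vertices in $X_0$.
\item Each leaf, and each single vertex with anchor $*$, joins $X_0$ with probability $1/10$.
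\item A single vertex anchored at a cluster vertex $w$ tosses a fair coin. It joins $X_0$ if the coin shows heads and $w\notin X_0$.
\item All other large vertices, including the centres, belong to $X_0$.
\end{itemize}
Next, each domino $\{y,y'\}$ is made \emph{active} with probability $1/100$, and its vertices independently \emph{pick} elements according to $b(y,\cdot)$ and $b(y',\cdot)$. An active domino \emph{fires} if each of its picks is either $*$ or a vertex of $X_0$ lying in no active domino. We obtain $X$ from $X_0$ by removing the vertices of all dominoes that fire.

For $\emptyset\neq A\subseteq T(y)$, write $b(A)=\sum_{h\in A}b(y,h)$ and $\bar b=1-b(A)$. Let $E_A$ be the event that $y\notin X$ and $A\cap(X\cup\{*\})\neq\emptyset$. We shall show that
\begin{equation}\label{hall}
\pr(E_A)\geq\tfrac12b(A)+2\kappa.
\end{equation}
This will prove Lemma~\ref{key}. Indeed, by Hall's Theorem, (\ref{hall}) lets us distribute the probability of the event $y\notin X$ among the roles as (b) and (c) demand. This uses only the intersection of $X$ with $T(y)\cup\{y\}$ and one more trial at $y$. Properties (a) and (d) are clear from the construction.

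Let $\varphi$ be the probability that $y$ lies in a domino that fires, and let $\lambda=\sum_h\lambda(y,h)$.

\begin{claim}\label{cl:base}
We have
\begin{equation}\label{base}
\pr(E_A)\geq\tfrac12b(A)-\eta+\tfrac12\varphi+\tfrac1{300}\left(\bar b+\lambda+b(y,*)\right).
\end{equation}
Moreover, (\ref{hall}) holds if $r(y)\geq1/2$.
\end{claim}
\begin{pf}
By the \emph{partner} of $y$ we mean the other vertex of its domino, its centre if it is a leaf, or its anchor if it is single. We add up the contributions to $\pr(E_A)$ of the following disjoint cases.

Suppose that $y$ lies in a domino and its partner is in $A$. Firing is independent of the coin of the domino. Without firing, $E_A$ has conditional probability at least $1/2$. With firing, it holds whenever the pick of $y$ is in $A$. The domino is active with its partner outside $A$ with probability at most $\bar b/100$, and the same is true for the pick. So this case contributes at least
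$$\tfrac12\sum_{h\in A}\mu(y,h)+\tfrac12\left(\varphi-\tfrac{\bar b}{100}\right)-\tfrac{\bar b}{100}.$$

If $y$ is a leaf with its partner in $A$, or is single with anchor $*\in A$, then $E_A$ has conditional probability at least $9/10$. If $y$ is anchored at a vertex $w\in A$, then $E_A$ holds whenever $w\in X$, which has probability $1/2$.

Finally, suppose that $y$ has a partner outside $A$. By~(\ref{marginals}), this has probability at least $\frac23(1-\eta)\bar b$. The coin of $y$ or of its domino keeps $y$ out of $X$ with probability at least $1/2$. Independently, a fixed vertex of $A$ lies in $X_0$ and in no active domino with probability at least $0.099$; if $A=\{*\}$, no such vertex is needed. This case contributes at least $\bar b/40$.

Summing and using~(\ref{marginals}), we obtain
$$\pr(E_A)\geq\tfrac12b(A)-\eta+\tfrac12\varphi+\tfrac{\bar b}{100}+\tfrac3{20}\sum_{h\in A}\lambda(y,h)+\tfrac13b(y,*){\mathbf 1}_{*\in A}.$$
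Both $\sum_{h\notin A}\lambda(y,h)$ and $b(y,*){\mathbf 1}_{*\notin A}$ are at most $\bar b$, so~(\ref{base}) follows.

Now let $r(y)\geq1/2$. By~(\ref{base}) we may assume that $\bar b+b(y,*)<\beta$. Then $y$ is anchored at a vertex of $A$ with probability at least $0.4$, and by~(\ref{clusterweight}) the set $A$ meets two different clusters. Given the anchor $w\in A$, fix $\tilde w\in A$ in another cluster. With probability $1/8$ we have $w\notin X$, $\tilde w\in X$, and tails at $y$. This part of $E_A$ was not counted above, so we gain a further $0.05$. $\Box$
\end{pf}

As $\beta/300>3\kappa$, it remains to prove~(\ref{hall}) when
\begin{equation}\label{remaining}
r(y)<1/2\qquad\text{and}\qquad\lambda+b(y,*)<\beta.
\end{equation}
In this case $y$ lies in a domino with probability at least $0.49$.

Given the tiles and the anchors, call two big vertices \emph{opposed} if they form a domino, or are mates, or one is anchored at the other, or they are anchored at mates. The symbol $*$ is opposed to nothing. Two vertices that are not opposed, possibly equal, both lie in $X_0$ with conditional probability at least $1/100$. We shall use two properties of this relation.
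\begin{itemize}
\item[(O1)] A vertex is opposed to at most one vertex that is not single.
\item[(O2)] Let $z$ be a fixed vertex, and let $z'$ be chosen independently of the anchors. The probability that $z$ is single and opposed to $z'$ is at most $2\eps$.
\end{itemize}
Property (O1) follows from the definition. For (O2), the anchor of $z$ must lie in the cluster containing $z'$ or the anchor of $z'$. Now $z$ is single with probability at most $r(z)$, and it then chooses this cluster with probability at most $2\eps/r(z)$, by~(\ref{clusterweight}).

Let $\psi$ be the probability that $y$ lies in a domino whose two picks are outside this domino and are not opposed. Then $\varphi\geq\psi/11000$. By~(\ref{base}), the following claim therefore completes the proof of~(\ref{hall}).

\begin{claim}\label{cl:fire}
If (\ref{remaining}) holds, then $\psi\geq\beta^2$.
\end{claim}
\begin{pf}
Suppose that $\psi<\beta^2$. We shall place $y$ in a closed quadruple, contrary to~(\ref{closed}).

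Assume first that $T(y)$ can be split into three sets, each of weight at least $\beta$. Sample $z_1,z_2,z_3$ independently from $b(y,\cdot)$ conditioned on these sets. When $y$ lies in a domino $\{y,y'\}$, sample $z'$ from $b(y',\cdot)$ conditioned on $z'\neq y$. By~(\ref{notdominant}), this condition has probability at least $\eps/3$. At most one $z_i$ equals $y'$, and at most one is the vertex from (O1) opposed to $z'$. By (O2), with probability at least $0.49-6\eps>1/3$ the domino exists and some $z_i$ is neither $y'$ nor opposed to $z'$. Thus $\psi\geq\beta\eps/9>\beta^2$, a contradiction.

So there is no such splitting. In view of~(\ref{notdominant}) and~(\ref{remaining}), there are then vertices $h_1,h_2$ with
$$b(y,h_1)+b(y,h_2)\geq1-\beta,\qquad b(y,h_1)\geq0.49,\qquad b(y,h_2)\geq\eps/4.$$
By~(\ref{clusterweight}), $h_1$ is large, and by~(\ref{marginals}), $\mu:=\mu(y,h_1)\geq0.45$.

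For $z\in T(h_1)\smallsetminus\{y\}$, let $P(z)$ be the probability that $\{y,h_1\}$ is a domino while $z$ is opposed to $h_2$ and is not single. By (O1), at most one $z$ has $P(z)>\mu/2$. For every other $z$, (O2) shows that with probability at least $\mu/2-2\eps\geq0.2$ this domino exists and $z$ is not opposed to $h_2$. The total weight $b(h_1,\cdot)$ of these other $z$ is therefore at most $20\psi/\eps\leq\beta$. By~(\ref{notdominant}), some $x$ must satisfy $P(x)>\mu/2$, and
\begin{equation}\label{h1}
b(h_1,y)+b(h_1,x)\geq1-\beta.
\end{equation}
The vertices $y,h_1,x,h_2$ are distinct. Since $h_2$ is anchored at $x$ with probability at most $\eps$, either $x$ and $h_2$ are mates or both are large.

Suppose they are mates. Claim~\ref{cl:convert} gives
$$m(y,h_1)+m(y,h_2)\geq(1-13\beta)\Delta,\qquad m(h_1,y)+m(h_1,x)\geq(1-13\beta)\Delta.$$
As $m(y,h_1)<(1-\eps)\Delta$, both $m(y,h_2)$ and $m(h_1,x)$ exceed $(\eps-13\beta)\Delta$. Together with $m(x,h_2)\geq(1-\eps)\Delta$, this shows that $y,h_1,x,h_2$ is closed.

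Suppose both are large. Then $\mu(y,h_2)\geq\eps/5$. By~(\ref{h1}), the probability that $h_1$ is single, or forms a domino with a vertex other than $y$ and $x$, is at most $\beta$. Hence, with probability at least $\eps/6$, the set $\{y,h_2\}$ is a domino and $h_1$ is opposed to no vertex except possibly $x$. Letting $y$ pick $h_1$, we get
$$\psi\geq0.49\cdot\tfrac\eps6\cdot\left(1-b(h_2,y)-b(h_2,x)\right),$$
so $b(h_2,y)+b(h_2,x)\geq1-\beta$. Adding~(\ref{h1}) and using symmetry, we obtain $b(x,h_1)+b(x,h_2)\geq1-2\beta$. Claim~\ref{cl:convert} now applies to all four vertices, and $y,h_1,x,h_2$ is closed again. $\Box$
\end{pf}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Step I: Reserving blocks of colours}

From the $2\Delta$ colours we take $J=\lceil\Delta^{1/4}\rceil$ disjoint \emph{blocks}, each of size $\lfloor(2-2\kappa)\Delta/J\rfloor$. From the rest we set aside a colour $g$ and three disjoint sets $R_0,R_1,R_2$, each of size $\lceil\Delta^{1/2}\rceil$. All colours other than those set aside are \emph{ordinary}.

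An edge with a large end is \emph{short} if both its ends are big and are at distance at most $2D$ in $\Gamma$. Balls of radius $O(D)$ in $\Gamma$ have $\Delta^{o(1)}$ vertices, so we can colour the short edges properly from $R_0$. The other edges with a large end are \emph{long}.

For each large $y$ and each vertex $h\in T(y)$, declare $\lfloor b(y,h)\Delta\rfloor$ of the edges at $y$ with target $h$ to be \emph{heavy}, or all of them if there are fewer. The remaining long edges are \emph{light}. By (i), there are at most $b(y,*)\Delta+o(\Delta)$ light edges at $y$, and at most $2\Delta/q$ of them share a target.

For each block $j$, we independently perform the following independent experiments.
\begin{itemize}
\item We sample $X$ and the roles from Lemma~\ref{key}.
\item Each large vertex \emph{withdraws} with probability $\eta$.
\item Each cluster $W$ is \emph{reset} to any given subset of size at most $|W|/2$ with probability $\eta$. Otherwise, with probability at least $1-11\eta$, it is not reset.
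\item Each small vertex that has a large neighbour raises a flag with probability $1/\Lambda$.
\end{itemize}
The block is \emph{reserved} at a large vertex if this vertex withdraws or lies in $X$. In a cluster, it is reserved on the subset to which the cluster was reset, or on $X\cap W$ if there was no reset. Thus a block is reserved on at most half of any cluster.

The block is \emph{open} at a small vertex $x$ if $x$ raises a flag and none of its neighbours does. If $x$ has a large neighbour, this has probability between $1/(3\Lambda)$ and $1/\Lambda$.

We call $j$ \emph{admissible} for a long edge $e$ if all of the following hold.
\begin{itemize}
\item No large end of $e$ withdraws. Each large end has the target of $e$ as its role if $e$ is heavy, and has the role $*$ if $e$ is light.
\item The block is open at a small end of $e$, and is not reserved at a cluster end of $e$.
\item If $e$ has a target $h$, then $j$ is reserved at $h$. If moreover $e$ is light, then $h$ withdraws or lies in the set to which its cluster is reset.
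\item If $e$ is marked for a pair with link $wuvw'$, then this pair is reset to $\emptyset$ and $j$ is not open at $v$.
\end{itemize}
An admissible block is reserved at no end of $e$. Let $p_e$ be the probability that a block is admissible for $e$. The two ends of a long edge behave independently, so $p_e\geq\Delta^{-1/50}$. For a big vertex $v$, let $Z(v,j)$ be the sum of $1/p_e$ over the long edges $e$ at $v$ for which $j$ is admissible.

\begin{claim}\label{cl:reserve}
The experiments have an outcome in which:
\begin{itemize}
\item[(iii)] every long edge $e$ has $(1+o(1))p_eJ$ admissible blocks;
\item[(iv)] $Z(v,j)\leq(2-3\kappa)\Delta$ for every big $v$ and every $j$;
\item[(v)] for every large $y$ and every big neighbour $h$ of $y$, there are at least $\Lambda/4$ long edges at $y$ for each of which at least a fraction $\eta/2$ of the admissible blocks are reserved at $h$.
\end{itemize}
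\end{claim}
\begin{pf}
We show that each instance of each property fails with negligible probability. For (iii) this is Theorem~\ref{HJ}, as the blocks are independent.

For (v), discard the short edges at $y$, and the edges leading to $h$ or to its cluster. If $h$ has a mate, discard also the edges with this mate as target. By (ii), at least $\Lambda/4$ edges $e$ remain. There is an event of probability $\eta$ which reserves the block at $h$ and does not make admissibility for $e$ less likely. If $h$ is large, it is the withdrawal of $h$. Otherwise it is the reset of the cluster of $h$ to the set consisting of $h$ and the target of $e$, the latter being included only if it lies in this cluster. So a block is both admissible for $e$ and reserved at $h$ with probability at least $\eta p_e$, and Theorem~\ref{HJ} applies.

For (iv), let $y$ be large and condition on its role. We may assume that $y$ has a role and does not withdraw. If the role is a vertex $h$, then only the heavy edges $yx$ with target $h$ count. For these,
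$$p_{yx}\geq(1-12\eta)(\tfrac12+\kappa)b(y,h)\,\pr(j\text{ is open at }x).$$
The variables ${\mathbf 1}_{j\text{ open at }x}/\pr(j\text{ open at }x)$ have mean $1$, are at most $3\Lambda$, and have a dependency graph of degree at most $\Lambda^2$. Apart from a negligible event, their sum is at most $b(y,h)\Delta+\Delta^{2/3}$. As $b(y,h)\geq1/q$, this gives $Z(y,j)\leq(1+13\eta)\Delta/(\frac12+\kappa)\leq(2-3\kappa)\Delta$.

If the role is $*$, then
$$Z(y,j)=\frac{\sum_eY_e}{(1-\eta)(\frac12b(y,*)+\kappa)}.$$
Here $e$ ranges over the light edges at $y$, and $Y_e$ is the indicator of the conditions of admissibility that do not concern $y$, divided by their probability. Each $Y_e$ has mean $1$, also under our conditioning, because $e$ is not short.

For the edges without a target, the variables $Y_e$ are $O(\Lambda)$ and have a dependency graph of degree $O(\Lambda^3)$. Their sum thus exceeds its mean by more than $\Delta^{2/3}$ with negligible probability.

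For an edge with a target, $Y_e$ is the product of two independent factors of mean $1$, one for openness and one for the withdrawal or reset. Expose the flags first. Apart from a negligible event, the openness factors sum to at most their number plus $\Delta^{2/3}$, and those belonging to any one target sum to at most $3\Delta/q$. Now group the edges by their large target, or by the cluster containing their target. The groups contribute independent variables, each bounded by $12\Delta/(\eta q)$, and the bounds can be taken to sum to $O(\Delta)$. By Theorem~\ref{HJ}, a deviation of $\eta\Delta$ has probability $e^{-\Omega(q)}$, which is negligible.

Consequently, apart from a negligible event,
$$Z(y,j)\leq\frac{(b(y,*)+2\eta)\Delta}{(1-\eta)(\frac12b(y,*)+\kappa)}\leq\frac{(1+4\eta)\Delta}{\frac12+\kappa}\leq(2-3\kappa)\Delta.$$

Finally, a cluster vertex $w$ has at most $\eps\Delta$ long edges, and a block is not reserved at $w$ with probability at least $1/3$. A marked edge at $w$ contributes $O(1)$ to $Z(w,j)$. For the other edges, the normalised indicators of the conditions at the large ends are bounded and have a dependency graph of degree $\Delta^{o(1)}$. Hence $Z(w,j)>4\eps\Delta$ is negligible. $\Box$
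\end{pf}

\subsection{Step II: Colouring the long edges}

Fix an outcome as in Claim~\ref{cl: reserve}. Let each long edge choose one of its admissible blocks, uniformly and independently.

By (iii) and (iv), the expected number of edges at a big vertex that choose a given block is at most $(2-3\kappa+o(1))\Delta/J$. Exceeding this by $\Delta^{2/3}$ is negligible. By (v), it is also negligible that no edge at a large vertex $y$ chooses a block reserved at a given big neighbour of $y$. We avoid all these events. Small vertices have fewer than $\Lambda$ long edges. So by Vizing's Theorem, the edges that chose a block can be properly coloured with the colours of that block.

The palettes of the large vertices are now final. They avoid $R_1\cup R_2\cup\{g\}$, and no big vertex meets a colour from a block reserved at it. Long edges at two adjacent small vertices have different colours, since no block is open at both.

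For each small or cluster vertex $v$ we shall maintain a set $F(v)$ of witnesses against $v$, which must stay out of its palette. For a cluster vertex $w$, we start with the colours of the long edges with target $w$. For each large neighbour $y$ of $w$, we add one colour of $S(y)$ from a block reserved at $w$. For a small vertex $x$ and each large neighbour $y$, we put in $F(x)$ a colour of $S(y)$ not yet present at $x$. Such a colour exists since $d(y)\geq\Lambda$.

Let $U(w)$ denote the current set of colours on the outer edges at a cluster vertex $w$. At this point,
\begin{equation}\label{invariant}
\begin{array}{l}
U(w)\cap F(w)=\emptyset,\text{ and each colour other than }g\text{ lies in }F(w)\\
\text{for at most half of the vertices }w\text{ of any cluster.}
\end{array}
\end{equation}

\subsection{Step III: Greedy colouring}

Whenever we colour an edge with a cluster target $w$, we add its colour to $F(w)$. We begin by giving the colour $g$ to all critical edges.

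Next, consider each link $wuvw'$ whose marked edge $w'x$ is already coloured, say with $\gamma$. Either $\gamma\in R_0$, or the block of $\gamma$ is neither reserved at $w$ nor open at $v$. In both cases $\gamma\notin F(w)$ and $\gamma$ does not appear at $v$. If $\gamma\notin U(w)$, we give this colour to the twin $wu$. Otherwise we leave $wu$ uncoloured and no longer regard it as a twin. Either way, $\gamma\in U(w)\cap U(w')$.

For each small $y$, consider its neighbours of degree $2$ that are adjacent to a vertex of a pair. Keep three of them (all, if there are fewer), together with those that lie on the main edge of $y$ or on a fixed link. The others are \emph{late}. Edges at late vertices will be coloured at the end of this step. Without them, the remaining small vertices have degree at most $3\Lambda$, and each such vertex $x$ retains at least $\min\{d(x),3\}$ edges. If a marked edge leads to a vertex that would be late, we keep this vertex too. This adds at most $\Lambda$ kept neighbours for each $y$, since all but fewer than $\Lambda$ of its neighbours are adjacent to one and the same vertex of a pair. The bound on the degrees is then $4\Lambda$.

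Divide the uncoloured edges at neither late nor inner vertices into \emph{items}, putting twins in the same item and every other edge in an item of its own. An item is a matching of at most three edges; three occur if one edge is marked for two pairs. It has at most two targets, and none of them is an end of one of its edges. Its ends and targets lie in at most two clusters.

We colour the items one by one, each with a single colour. We avoid:
\begin{itemize}
\item the palettes of its large targets;
\item $U(w)\cup F(w)$, for all vertices $w$ of each cluster containing one of its ends or targets;
\item for each of its small ends $x$, the set $F(x)$ and the colours present at $x$ and at the small neighbours of $x$.
\end{itemize}
An item with at most one large target loses at most $\Delta+8\eps\Delta+O(\Lambda^2)$ colours, so it can take an ordinary colour. An item with two large targets takes a colour from $R_1$. Such an item is either an edge between small vertices, or consists of the twins of a pair without a link. It has no cluster target, and at most one such item meets any cluster. Hence only $O(\Lambda^2)$ colours of $R_1$ are excluded.

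Let $x,x'$ be adjacent small vertices, neither of them late. We claim that $x$ has a coloured edge $e\neq xx'$ which is not critical and has no twin at $x'$. Twins at two adjacent small vertices arise only from the chosen critical edge of a pair without a link. If $xx'$ is such an edge, then $d(x)\geq3$, and we take an edge at $x$ other than $xx'$ and $x\,t(x)$. If $x$ lies on a critical edge different from $xx'$, we take $e=x\,t(x)$. Otherwise any coloured edge at $x$ other than $xx'$ will do.

By the rules above, the colour of $e$ does not appear at $x'$. It is thus a witness of $x$ against $x'$, and we add it to $F(x')$.

Finally, consider in turn each late vertex $u$, with small neighbour $y$ and cluster neighbour $w$. We colour $uy$ and then $uw$ with ordinary colours. Each avoids the current $S(y)\cup F(y)$ and the sets $U,F$ of the cluster of $w$, which together have at most $9\eps\Delta$ elements. We add the colour of $uy$ to $F(w)$ and that of $uw$ to $F(y)$. These are the two witnesses of $u$. Both neighbours of $u$ have larger degree, so no witness against $u$ need be arranged.

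The colouring is proper, and~(\ref{invariant}) still holds. Moreover, every pair $\{w,w'\}$ satisfies
\begin{equation}\label{budget}
\left|U(w)\cup U(w')\cup(F(w)\cap F(w'))\right|\leq2\Delta-2m(w,w').
\end{equation}
Indeed, each of $U(w),U(w')$ has at most $\Delta-m(w,w')$ elements. The set $F(w)\cap F(w')$ is empty unless the pair has a critical edge, in which case it is $\{g\}$. If the pair is not tight, then one of the sets $U$ is smaller, or both contain the colour of $ww'$. If it is tight and has a critical edge, then they intersect by~(\ref{twins}).

\subsection{Step IV: Completing the clusters}

The colours of $R_2$ are still unused. For each cluster and each of these colours, choose a uniformly random half of the cluster, and add the colour to $F(w)$ for the vertices $w$ of this half. This preserves~(\ref{invariant}) and~(\ref{budget}). Below, the colour will be used at all vertices of the other half.

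For a cluster vertex $w$ and a big neighbour $h$, each colour of $R_2$ will thus be a witness of $w$ against $h$ with probability at least $1/4$, independently of the other colours. By the Local Lemma, we may assume that all these witnesses exist. The other neighbours of $w$ have smaller degree than $w$.

Call an edge $wu$, where $u$ is inner with second neighbour $\tilde w$, an \emph{arc} with \emph{tail} $w$ and \emph{head} $\tilde w$. It remains to colour the arcs properly so that each $F(w)$ stays out of $S(w)$, and the colour of every arc is absent from the palette of its head. The latter gives each inner vertex both its witnesses. Different clusters can be treated independently.

Let $\{w,w'\}$ be a pair and $m=m(w,w')$. Let $A$ be the set of colours outside the set in~(\ref{budget}), so that $|A|\geq2m$. The sets $A\cap F(w)$ and $A\cap F(w')$ are disjoint, and each has fewer than $m$ elements. Choose disjoint $m$-element sets $I,I'\subseteq A$ with $I\supseteq A\cap F(w')$ and $I'\supseteq A\cap F(w)$. We colour the arcs with tail $w$ by the colours of $I$, and those with tail $w'$ by the colours of $I'$.

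Now let $v_1,\ldots,v_4$ be a square. For a colour $\gamma$, let $s(\gamma)$ be the number of $i$ with $\gamma\in U(v_i)$. The number of arcs is at most
\begin{equation}\label{arcs}
4\Delta-\sum_i|U(v_i)|=\sum_\gamma(2-s(\gamma)).
\end{equation}
At most $200\beta\Delta$ colours belong to one of the sets $U(v_i),F(v_i)$. We first use each such colour $\gamma$ on $\max\{0,2-s(\gamma)\}$ arcs, relying on~(\ref{invariant}).
\begin{itemize}
\item If $s(\gamma)=0$, choose two vertices of the square, including all $v_i$ with $\gamma\in F(v_i)$. Each of the other two vertices is the tail of an arc whose head is a chosen vertex. We colour one such arc at each.
\item If $s(\gamma)=1$, say $\gamma\in U(v_1)$, choose $v_i\neq v_1$ with $\gamma\notin F(v_i)$. We colour one arc with tail $v_i$ and head different from $v_1$.
\end{itemize}
Let $N$ arcs remain. By~(\ref{arcs}), at least $\lceil N/2\rceil$ colours remain, and they are subject to no restriction. If $N$ is odd, we give one arc a colour of its own.

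Let $n_i$ count the uncoloured arcs between $v_i$ and $v_{i+1}$, in both directions. The differences $n_1-n_3$ and $n_2-n_4$ have the same parity. As the square is closed, both are at most $500\beta\Delta$ in absolute value. At least $\eps\Delta/4$ arcs of each of the eight kinds are still uncoloured.

Two arcs with a common head and different tails may share a colour. By choosing this head, we can change $(n_1-n_3,n_2-n_4)$ by any of the four vectors $(\pm1,\pm1)$. After at most $500\beta\Delta$ such moves we have $n_1=n_3$ and $n_2=n_4$. Any two arcs on opposite sides of the square may also share a colour, so the remaining arcs can be coloured two at a time. Altogether we have used $\lceil N/2\rceil$ colours.

Every ordered pair of adjacent vertices now has a witness, and the proof of Theorem~\ref{main} is complete. $\Box$

\section{Concluding remarks}

If $G$ has no clusters, then Step IV is void and every item in Step III can be coloured from $R_1$. Our argument then gives $\chi'_\subset(G)\leq(2-\kappa)\Delta$. Thus only graphs containing a pair or a square can come close to the bound of Theorem~\ref{main}.

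For larger minimum degree, independent reservations already give Theorem~\ref{second}.

\begin{pf}
Let $p=1/(\delta-1)$, $J=\lceil\Delta^{1/4}\rceil$ and $s=(\log\log\Delta)^2$. A vertex is now called small if its degree is less than $\log^2\Delta$, and large otherwise. Reserve each of $J$ blocks at each vertex independently with probability $p$. A block is \emph{free} for an edge if it is reserved at neither end.

For a small $x$, let $p_x=1/(d(x)-1)\leq p$. Consider an edge $xy$ and a set $H\subseteq N(x)\smallsetminus\{y\}$ with $|H|\leq s$. Put
$$\pi(H)=p_x^{|H|}(1-p_x)^{d(x)-1-|H|}=\Delta^{-o(1)}.$$
Given a block $j$, take the vertices of $N(x)\smallsetminus\{y\}$ that reserve it, and retain each with probability $p_x/p$. Let $\omega_j(H)$ be the probability of obtaining exactly $H$ if $j$ is free for $xy$, and $0$ otherwise. Then $\sum_H\omega_j(H)\leq1$ and ${\mathbf E}(\omega_j(H))=(1-p)^2\pi(H)$.

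By Theorem~\ref{HJ} and the Local Lemma, we may fix the reservations so that:
\begin{itemize}
\item $\sum_j\omega_j(H)=(1+o(1))(1-p)^2\pi(H)J$ for all such $x,y,H$;
\item every edge has $(1+o(1))(1-p)^2J$ free blocks, and a fraction $p+o(1)$ of them is reserved at any given third vertex adjacent to one of its ends;
\item for every vertex and every block, at most $(1-p+o(1))\Delta$ neighbours of the vertex do not reserve the block;
\item for adjacent small $x,x'$ and any set of at most $2s$ of their other neighbours, some block free for $xx'$ is reserved on this whole set.
\end{itemize}

Independently for each small $x$, assign every neighbour $h$ as a target to a uniformly random edge at $x$ other than $xh$. A given edge $xy$ receives the set of targets $H$ with probability $\pi(H)$. We condition on no edge at $x$ receiving more than $s$ targets, an event of probability $1-o(1)$.

If $y$ is large, the edge $xy$ then chooses a block $j$ with probability proportional to $\omega_j(H)$. An edge between two large vertices chooses a uniformly random free block. An edge between two small vertices takes any free block reserved at all its targets. In each case, the chosen block is free for the edge and reserved at its targets.

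The edges at a large vertex $y$ choose their blocks independently. Summing over $H$, we see that each of them chooses a given free block with probability at most $(1+o(1))/((1-p)^2J)$. So the expected number of edges at $y$ in one block is at most $(1+o(1))\Delta/((1-p)J)$. Also, for each neighbour $h$ of $y$, every edge at $y$ other than $yh$ chooses a block reserved at $h$ with probability at least $p-o(1)$.

By the Local Lemma, we may thus assume that every block induces a graph of maximum degree at most $(1+o(1))\Delta/((1-p)J)$, and that every vertex has, for each of its neighbours, an edge in a block reserved at that neighbour. Applying Vizing's Theorem in each block gives an inclusion-free colouring with $(1+o(1))\Delta/(1-p)=(1+\frac1{\delta-2}+o(1))\Delta$ colours. $\Box$
\end{pf}

For $\delta\geq3$, the optimal coefficient of $\Delta$ therefore lies between $1+\frac1{\delta-1}$ and $1+\frac1{\delta-2}$. Its exact value remains open, as does Conjecture~\ref{conj} for $4\leq\Delta<\Delta_0$.

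\begin{thebibliography}{99}
\bibitem{AMR} N. Alon, C. McDiarmid, B. Reed, Star arboricity, Combinatorica 12 (1992) 375--380.
\bibitem{AS} N. Alon, J.H. Spencer, The Probabilistic Method, 2nd ed., Wiley, New York, 2000.
\bibitem{Gu} J. Gu, W. Wang, Y. Wang, Y. Wang, Strict neighbor-distinguishing index of subcubic graphs, Graphs Combin. 37 (2021) 355--368.
\bibitem{Guiduli} B. Guiduli, On incidence coloring and star arboricity of graphs, Discrete Math. 163 (1997) 275--278.
\bibitem{HKP} M. Ha\'n\'ckowiak, M. Karo\'nski, A. Panconesi, On the distributed complexity of computing maximal matchings, SIAM J. Discrete Math. 15 (2001) 41--57.
\bibitem{Hatami} H. Hatami, $\Delta+300$ is a bound on the adjacent vertex distinguishing edge chromatic number, J. Combin. Theory Ser. B 95 (2005) 246--256.
\bibitem{Janson} S. Janson, Large deviations for sums of partly dependent random variables, Random Structures Algorithms 24 (2004) 234--248.
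\bibitem{JL} G. Joret, W. Lochet, Progress on the adjacent vertex distinguishing edge colouring conjecture, arXiv:1804.06104.
\bibitem{KP} J. Kwa\'sny, J. Przyby{\l}o, Asymptotically optimal bound on the adjacent vertex distinguishing edge choice number, Random Structures Algorithms 54 (2019) 768--778.
\bibitem{PK} J. Przyby{\l}o, J. Kwa\'sny, On the inclusion chromatic index of a graph, J. Graph Theory 97 (2021) 5--20; arXiv:1909.00150.
\bibitem{WJGW} W. Wang, P. Jing, J. Gu, Y. Wang, Local neighbor-distinguishing index of graphs, Bull. Malays. Math. Sci. Soc. 46 (2023).
\bibitem{Zhang} Z. Zhang, L. Liu, J. Wang, Adjacent strong edge coloring of graphs, Appl. Math. Lett. 15 (2002) 623--626.
\end{thebibliography}

\end{document}
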